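\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{DT}{Destackification Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{defn}{\bf Definition}

\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Sym}{\mathbb S}
\newcommand{\Conf}{\mathrm F}
\newcommand{\B}{\mathrm B}
\newcommand{\N}{\mathcal N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Xn}{X\langle n\rangle}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Unordered configuration spaces]{Compactification of unordered
configuration spaces in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety of any dimension over any
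field of characteristic $p$. For $n<p^2$ we construct a projective
resolution of the symmetric product $X^n/\Sym_n$ that contains the space
of $n$ distinct unlabeled points as the complement of a simple normal
crossing divisor. It dominates the quotient of Ulyanov's polydiagonal
compactification. The method of abelian isotropy reaches only $n<p$: for
odd $p\le n$ no equivariant compactification has abelian isotropy. We get
around this by enlarging those screens that have a translation symmetry.
For curves in characteristic~2 a normal crossing compactification is
obtained for all~$n$.
\end{abstract}

\maketitle

\section*{Introduction}

For a smooth variety $X$, write $\Conf(X,n)\subset X^n$ for the space of
$n$ distinct labeled points and $\B(X,n)=\Conf(X,n)/\Sym_n$ for its
unlabeled version. Fulton and MacPherson compactified $\Conf(X,n)$ by a
normal crossing divisor and described the added points by
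screens~\cite{FM}. Ulyanov constructed a larger smooth compactification
$\Xn$ and proved that, in characteristic~0, the group $\Sym_n$ acts on it
with abelian isotropy \cite[Theorems 1 and 2]{U}. He proposed this as a
route to resolving $X^n/\Sym_n$ and compactifying $\B(X,n)$ smoothly.

That route has since been completed in the tame case. Batyrev~\cite{Ba}
and Borisov and Gunnells~\cite{BG} extended the abelianization to other
finite group actions, and Bergh~\cite{Be} resolved quotients by finite
diagonalizable groups over any field. Ulyanov's argument and Bergh's
theorem together give a normal crossing compactification of $\B(X,n)$ in
characteristic~$0$ and in characteristic $p>n$.

Much less is known for $p\le n$. The Hilbert scheme resolves the symmetric
products of a surface~\cite{Fo}, but its boundary does not have normal
crossings in general. Yasuda showed that permutation quotients have
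canonical singularities~\cite{Ya}. The resolution theorem of Cossart and
Piltant~\cite{CP} applies when $n\dim X\le3$. (The preprint~\cite{Ti}
addresses resolution in general; it is not used here.)

The present paper extends the range from $n<p$ to $n<p^2$. In that range,
for $X$ of any dimension over any field of characteristic~$p$,
Theorem~\ref{main} gives a variety $R$ with the following properties:
\begin{list}{$\triangleright$}{}
\item $R$ is smooth.
\item There are projective birational morphisms
$R\to\Xn/\Sym_n\to X^n/\Sym_n$.
\item They are isomorphisms over $\B(X,n)$.
\item $R\smallsetminus\B(X,n)$ is a simple normal crossing divisor.
\end{list}
For arbitrary $n$ the same holds over the open set where fewer than $p^2$
points coincide.

This cannot be achieved by making the isotropy abelian.
Proposition~\ref{sharp} shows that some equivariant compactification has
abelian isotropy only when $n<p$, or $p=2$ and $n\le3$. The trouble comes
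from screens that are invariant under a translation of order~$p$, since
such a screen has no invariant origin. We enlarge it until it either
acquires an origin or merges with the screen above it. Blowing up so as to
record the new radii leaves only toric singularities in the quotient, and
Bergh's theorem removes those. The closest precedent I know for this
strategy is the resolution of linear $\alpha_p$-quotients by Posva,
R\"osler and Yasuda~\cite{PRY}, who also pass to a tame stack and then
apply~\cite{Be}.

One would like to have no bound on $n$ at all. I prove this only for
curves in characteristic~2 (Theorem~\ref{curves}). The other cases with
$n\ge p^2$ are not settled here; the obstacle is described at the end of
Section~\ref{sec-quotient}.

\subsection*{Standing assumptions}
The field $k$ has characteristic $p>0$, and $X$ is a smooth, geometrically
irreducible, quasi-projective $k$-variety of dimension $m>0$. As
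in~\cite{FM,U}, a compactification is required to be proper over $X^n$, or
over $X^n/\Sym_n$. In Sections \ref{sec-screens}--\ref{sec-quotient} all
spaces are restricted to the open set where fewer than $p^2$ points
coincide.

\subsection*{Outline of the paper}
Section~\ref{sec-three} is an informal example. Section~\ref{sec-val} sets
up the language of valuations, and Section~\ref{sec-isotropy} describes
the isotropy groups of~$\Xn$. The enlarged screens are defined in
Section~\ref{sec-screens}, and the corresponding blowups in
Section~\ref{sec-construct}. Section~\ref{sec-quotient} finds toric charts
on the quotient and proves the main theorem. The last section treats
curves in characteristic~2.

\section{Three colliding points}
\label{sec-three}

Take $p=n=3$ and $X=\A^1$. An unlabeled triple is a polynomial
$P=x^3+a_1x^2+a_2x+a_3$. Suppose that its roots collide, at mutual
distance $t$, and that the screen of radius $t$ shows them as $0,1,2$. A
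cyclic permutation acts on this screen by a translation. Hence no origin
for the screen can be expressed through the~$a_i$.

Now look at discs of radius $\rho>t$. Once $\rho$ is large enough, the
disc contains the zero $a_2/a_1$ of $P'$, and this zero is an invariant
origin. It may happen instead that $\rho$ reaches the macroscopic scale
first. Then the coordinate $x$ itself will do, and no origin is needed.
Either way, the triple is described by the rescaled polynomial $P$,
subject to the {\em linear} condition that $P'$ be divisible by
$(t/\rho)^2$.

In general a symmetric screen holds several $p$-tuples, and one must watch
the differences of their polynomials as well as the derivatives. All of
these have degree less than~$p$. Such a polynomial, unless constant, is
preserved by no nonzero translation, not even an infinitesimal one. This
is what supplies the origin.

\section{Valuative background}
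\label{sec-val}

Let $K$ range over the complete algebraically closed valued fields with
value group $\mathbb R_{>0}$ that contain $k$ as a trivially valued
subfield. Let $O$ be the valuation ring of~$K$. A bar denotes reduction to
the residue field. For a real number $c\le1$, ``modulo $c$'' means modulo
the ideal $\{|\cdot|\le c\}$.

Let $Z$ be a normal variety with a chosen dense open subset, its interior.
A {\em test point} is an $O$-point of $Z$ whose generic point is in the
interior. Its {\em center} is the image of the closed point. A statement
holds {\em near} $z\in Z$ if it holds at all test points centered in some
neighborhood of~$z$. Every point is a center. By normality, a function $f$
regular on the interior is regular at $z$ if and only if $|f|\le1$ at all
test points centered at~$z$. It is then a unit at $z$ if and only if
$|f|=1$ at one of them.

A function $\phi$ on test points is {\em monomial} if it is locally
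$|f|^{1/N}$ with $f$ invertible on the interior. It is an {\em ideal
function} if it is locally $\max_i|f_i|^{1/N}$, where the $f_i$ are
regular and have no common zero in the interior. In that case, for
sufficiently divisible $N$, the sheaf $\{f:|f|\le\phi^N\}$ is a coherent
integrally closed ideal; these notions are therefore \'etale local. The
normalized blowup of this ideal will be called the {\em blowup of} $\phi$.
It is universal among normal varieties dominating $Z$ on which $\phi$
becomes monomial. If a maximum $\max_i|f_i|^{1/N}$ is monomial, then near
any given point it equals one of its terms.

A {\em model} is a normal variety, projective and birational over $X^n$,
with interior $\Conf(X,n)$. All models have the same test points, namely
the tuples $\xi=(\xi_1,\dots,\xi_n)$ of distinct elements of $X(O)$. Let
$t_{ab}\in(0,1]$ be the distance from $\xi_a$ to $\xi_b$, that is, the
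ideal function of the diagonal~$\Delta^{ab}$. For $S\subseteq[n]$ with
$|S|\ge2$ put
$$
t_S=\max_{a,b\in S}t_{ab},\qquad
e_S=\min\bigl(\{1\}\cup\{t_{ab}:a\in S,\ b\notin S\}\bigr).
$$
Call $S$ a {\em cluster} if $t_S<e_S$. Its {\em children} are the classes
of the equivalence relation $t_{ab}<t_S$ on~$S$.

The variety $Y=\Xn$ is smooth, and it is the closure of $\Conf(X,n)$ in
the product of the blowups of $X^n$ along all intersections of diagonals
\cite[Theorem~1 and Proposition~3]{U}. So it is universal among normal
varieties dominating $X^n$ on which the $t_{ab}$ are monomial and locally
pairwise comparable. An inequality $t_{ab}\le t_{cd}$ that holds at one
test point centered at $y\in Y$ holds near~$y$.

Suppose that $k$ is separably closed and $y$ is a closed point. A general
projection gives \'etale coordinates $(x,z)\in\A^1\times\A^{m-1}$ around
the support of $y$ in $X$, which separate the points of that support. Near
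$y$ they preserve distances and isotropy groups. Writing
$\xi_a=(x_a,z_a)$, we can also arrange that near~$y$
\begin{equation}\label{generic}
|x_a-x_b|=t_{ab}\quad\text{for all }a\ne b.
\end{equation}

\section{Isotropy in characteristic $p$}
\label{sec-isotropy}

In this section $k$ is algebraically closed. Use coordinates as above. For
a test point $\xi$ let $E(\xi)$ be the set of $\sigma\in\Sym_n$ whose
displacements $\delta_a=\xi_{\sigma a}-\xi_a$ satisfy
\begin{equation}\label{wild}
|\delta_a|<1,\qquad |\delta_a-\delta_b|<t_{ab}\qquad(a\ne b).
\end{equation}

\begin{lem}\label{isotropy}
Let $G$ be the isotropy group of the geometric point $\bar\xi$ of\/~$Y$.
Then $E(\xi)$ is a normal $p$-subgroup of $G$, and $G/E(\xi)$ is abelian
of order prime to~$p$.
\end{lem}

\begin{proof}
The point $\bar\xi$ is determined by the $\bar\xi_a$ and by the reductions
of the projective points $[\xi_a-\xi_b]_{a\sim b}$, one for each
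nontrivial equivalence relation on~$[n]$. Hence $E(\xi)\subseteq G$.

The group $G$ preserves the order relations among the $t_{ab}$, and so
preserves their values. For each value $t<1$ it fixes the projective point
of the relation $t_{ab}\le t$. It therefore multiplies the reduced
homogeneous coordinates of that point by a character. As in the proof of
\cite[Theorem~2]{U}, consider all these characters together. Their common
kernel is $E(\xi)$.

Finally, let $\sigma\in E(\xi)$ have prime order $\ell$, and let
$\sigma a\ne a$. By \eqref{wild} the vectors $\delta_{\sigma^ia}$,
$0\le i<\ell$, have the same leading term. Their sum is zero, so $\ell=p$.
\end{proof}

Thus $E(\xi)$ depends only on the center $y$ of $\xi$; denote it by~$E_y$.
Near $y$ we have $E(\xi)\subseteq E_y$, because isotropy groups can only
shrink nearby.

\begin{prop}\label{sharp}
If $n<p$, or if $p=2$ and $n\le3$, then all isotropy groups of $\Xn$ are
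abelian. In all other cases every $\Sym_n$-equivariant compactification of
$\Conf(X,n)$ has a nonabelian isotropy group.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{isotropy}, since $\Sym_3$ has no
normal Sylow 2-subgroup. For the second put $q=p$ if $p$ is odd and $q=4$
if $p=2$, so that $n\ge q$. The nonabelian group
$\mathbb F_q\rtimes\mathbb F_q^\times$ acts on $k[[u]]$ by affine
substitutions in~$u^{-1}$. It permutes faithfully the series
$(u^{-1}-a)^{1-q}$, $a\in\mathbb F_q$. Regard these as $q$ points of a
smooth formal curve in $X$, and add $n-q$ distinct constant points
elsewhere. The resulting equivariant $k((u))$-point of $\Conf(X,n)$ has a
limit in any compactification, and the group fixes that limit.
\end{proof}

\section{Enlarged screens}
\label{sec-screens}

From now on fewer than $p^2$ points coincide. The nontrivial orbits of
$E(\xi)$ then have $p$ elements; call them {\em blocks}. For disjoint sets
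$W,W'$ of $p$ labels put
$$
d_{WW'}=\min_{a\in W,\,b\in W'}t_{ab},\qquad
\varepsilon_{WW'}=d_{WW'}\,t_{W\cup W'}^{\,p-1}.
$$

By \eqref{wild}, all distances within a block are equal. The group
$E(\xi)$ preserves distances and is transitive on each block, so for two
blocks there are only two possibilities. Either all distances between $W$
and $W'$ equal $t_{W\cup W'}$, or each $a\in W$ has exactly one
{\em partner} $b\in W'$ at distance $d_{WW'}<t_{W\cup W'}$, and the other
distances equal $t_{W\cup W'}$.

Let $S\subseteq[n]$ and $t_S<\rho\le e_S$. Choose $a_0\in S$ and
$\varpi\in K$ with $|\varpi|=\rho$. A function $f$ on $X$, regular at the
center of $\xi_{a_0}$, gives an element
$$
f^\varpi=\bigl((f(\xi_a)-f(\xi_{a_0}))/\varpi\bigr)_{a\in S}\in O^S .
$$
For $W\subseteq S$ let $A_W\subset O^W$ be the $O$-algebra generated by
all restrictions $f^\varpi|_W$. It is the coordinate ring of $W$ in the
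screen of radius~$\rho$.

\begin{defn}
A partition of $S$ into $p$-element sets is {\em admissible at radius
$\rho$} if the following hold for all its parts $W\ne W'$.
\begin{enumerate}
\item The algebra $A_W$ is generated by one element, and the Fitting ideal
of $\Omega_{A_W/O}$ vanishes modulo $(t_W/\rho)^{p-1}$.
\item There is an $O$-algebra homomorphism $\theta$ from $A_W$ to $A_{W'}$
modulo $\varepsilon_{WW'}/\rho^p$, such that
$\theta(f^\varpi|_W)\equiv f^\varpi|_{W'}$ modulo $d_{WW'}/\rho$ for
all~$f$.
\end{enumerate}
Let $\rho_S$ be the supremum of the radii $\rho\in(t_S,e_S]$ at which $S$
has an admissible partition, and let $\rho_S=t_S$ if there are none. Call
$S$ {\em wide} if $\rho_S>t_S$.
\end{defn}

The choices of $a_0$ and $\varpi$ do not matter. Moreover, it is enough to
let $f$ run over a system of \'etale coordinates. Indeed, these generate
an open subalgebra of $O^S$, and Taylor expansion shows that it contains
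every~$f^\varpi$. So the functions $t_{ab}$ and $\rho_S$, and the blowups
that will be made from them, are \'etale locally pulled back from the case
of $\A^m$ over $\overline{\mathbb F}_p$. The coordinates preserve isotropy
groups, so the same is true of the quotients by~$\Sym_n$. {\em In all
local arguments we may and do assume that $X=\A^m$, that $k$ is
algebraically closed, and that \eqref{generic} holds.}

For a $p$-element set $W$ let $P_W=\prod_{a\in W}(x-x_a)$, and let $g_W$
be the vector polynomial of degree less than $p$ with $g_W(x_a)=z_a$ for
$a\in W$. The {\em controlling polynomials} of a partition are the
components of
\begin{equation}\label{control}
P_W'/\alpha,\qquad g_W',\qquad (P_W-P_{W'})/\beta,\qquad
(g_W-g_{W'})/\gamma,
\end{equation}
where $|\alpha|=t_W^{p-1}$, $|\beta|=\varepsilon_{WW'}$ and
$|\gamma|=d_{WW'}$. They all have degree less than~$p$.

For $\rho\ge t_S$ and $h=\sum h_j(x-x_a)^j$, the norm
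$\|h\|_\rho=\max|h_j|\rho^j$ does not depend on $a\in S$. To {\em rescale
at radius $\rho$} means to move one of the points under consideration to
the origin and divide all coordinates by an element of absolute
value~$\rho$. This changes the controlling polynomials only by the
substitution in $x$ and by unit factors.

\begin{lem}\label{criterion}
A partition is admissible at radius $\rho$ if and only if
$\|h\|_\rho\le1$ for all its controlling polynomials~$h$.
\end{lem}

\begin{proof}
Rescale at radius $\rho$, so that $\rho=1$ and $A_W=O[x,z]$. If
$A_W=O[u]$, then $O[x]\subseteq O[u]$ and $|u_a-u_b|\le|x_a-x_b|$.
Comparing Vandermonde determinants gives $A_W=O[x]$. So $A_W$ is generated
by one element exactly when $g_W$ is integral. As $\deg g_W<p$, this means
that $g_W'$ is integral. Then $A_W=O[x]/(P_W)$, and the Fitting ideal
is~$(P_W')$. This settles condition~(a).

Assume (a). If the last two polynomials in \eqref{control} are integral,
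then $\theta(x)=x$ satisfies~(b). Conversely, given $\theta$, write
$\theta(x)=x+\eta$ with $\eta$ divisible by~$\gamma$. In the expansion
\begin{equation}\label{taylor}
P_W(x+\eta)=P_W(x)+\sum_{0<j<p}P_W^{(j)}(x)\,\eta^j/j!+\eta^p
\end{equation}
every term after the first is divisible by $\alpha\gamma$ or by
$\gamma^p$, and hence by~$\beta$. So $P_W-P_{W'}$ vanishes in
$A_{W'}/\beta$. Modulo $\gamma$ we also have
$g_W(x)\equiv\theta(z)\equiv g_{W'}(x)$. Both differences have degree less
than $p$, so these divisibilities hold for their coefficients.
\end{proof}

\begin{lem}\label{blocks}
\begin{enumerate}
\item The parts of an admissible partition are blocks.
\item Suppose that $\sigma\in E(\xi)$ preserves a cluster $S$ and moves
one of its children. Then $S$ is a union of blocks, and $S$ is wide.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts we shall rescale so that the polynomials of the sets $W$ in
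question are integral and satisfy
\begin{equation}\label{AS}
\bar P_W=x^p-\bar c^{\,p-1}x+\text{const},\qquad
\bar g_W=\bar l\,x+\text{const},
\end{equation}
with $c\in O^\times$ and $l\in O^{m-1}$ independent of~$W$. If then
$a\in W$, $b\in W'$ and $t_{ab}<1$, we have $|\beta|=|\gamma|\le t_{ab}$
and
\begin{equation}\label{partners}
\begin{split}
(P_W-P_{W'})(x_a)&=(c^{p-1}+o)(x_a-x_b),\\
(g_W-g_{W'})(x_a)&=z_a-z_b-(l+o)(x_a-x_b),
\end{split}
\end{equation}
where $o$ stands for terms with zero reduction.

(a) A controlling polynomial has constant reduction when rescaled at any
radius smaller than~$\rho$. Rescale a part $W$ at radius $t_W$. Then
$\bar P_W'$ is constant, and it is nonzero because $\bar P_W$ has at least
two roots. At any larger radius $\bar P'_W=0$.

Let $S_0\subseteq S$ consist of the labels within distance $t_W$ of $W$,
and let $W'$ be another part meeting~$S_0$. At radius
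$\max(t_W,t_{W'})$ the reductions of $P_W$ and $P_{W'}$ differ by a
constant. By the previous paragraph this forces $t_{W'}=t_W$. So $S_0$ is
a union of parts, and they satisfy \eqref{AS} at radius~$t_W$.

Let $\sigma$ fix all labels outside $S_0$, and let it permute each part in
$S_0$ by the rule $\bar x_{\sigma a}=\bar x_a+\bar c$. Then \eqref{wild}
holds if $a$ or $b$ is outside~$S_0$. By \eqref{AS} it holds for
$a,b\in S_0$ at rescaled distance~1. For closer pairs, \eqref{partners}
shows that $(\xi_a-\xi_b)/\gamma$ is integral, with reduction depending
only on the two parts. So \eqref{wild} holds for these pairs too. Thus
$\sigma\in E(\xi)$, and $W$ is a block.

(b) Rescale at radius $t_S$. By \eqref{wild}, $\bar\delta_a$ is the same
nonzero vector for all $a\in S$. So the orbits of $\sigma$ on $S$ are
blocks, and they satisfy~\eqref{AS}. For two blocks with partners,
\eqref{wild} says that the reduction of $(\xi_a-\xi_b)/\gamma$ is the same
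for all pairs of partners. By \eqref{partners}, each of the last two
polynomials in \eqref{control} then takes congruent integral values at $p$
points with distinct reductions. Hence all controlling polynomials are
integral with constant reduction. They therefore have norm at most~1 at
radii slightly above $t_S$, and Lemma~\ref{criterion} applies.
\end{proof}

\section{Construction of the model}
\label{sec-construct}

Fix a closed point $y\in Y$, and take clusters and blocks at a test point
centered at~$y$. Call a cluster {\em periodic} if it is a union of blocks.
For such a cluster $S$ define, near~$y$,
$$
\lambda_S=\max|h^{(j)}(x_a)|^{1/j}.
$$
Here $h$ runs over the polynomials \eqref{control} for blocks
$W,W'\subseteq S$, $a$ runs over $W$, and $0<j<p$. We can take for
$\alpha,\beta,\gamma$ products of differences $x_a-x_b$. Each term is then
a root of the absolute value of a rational function on~$Y$.

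For $\rho\ge t_S$, the condition $\rho\lambda_S\le1$ is equivalent to
$\|h\|_\rho\le1$ for all~$h$. Only the constant terms $h(x_a)$ need to be
checked. The distances in and between blocks give
$$
|P_W'(x_a)|=t_W^{p-1},\qquad |g_W'(x_a)|\le1,\qquad
|P_{W'}(x_a)|=\varepsilon_{WW'}.
$$
Once $\|g'_{W'}\|_\rho\le1$ is known, comparison with a nearest point of
$W'$ gives $|(g_W-g_{W'})(x_a)|\le d_{WW'}$.

Since $E(\xi)\subseteq E_y$ near $y$, Lemmas \ref{criterion}
and~\ref{blocks}(a) now show that near~$y$
\begin{equation}\label{radius}
\rho_S=\begin{cases}
\max\bigl(t_S,\min(e_S,1/\lambda_S)\bigr)&\text{if $S$ is a periodic
cluster},\\
t_S&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lem}\label{ideal}
Let $Y_1\to Y$ be a model on which $\rho_{S'}$ is monomial whenever
$|S'|<|S|$, and let $y_1\in Y_1$ lie over~$y$. If $S$ is a periodic
cluster, then either $t_S\lambda_S\le1$ near $y_1$, or $t_S\lambda_S\ge1$
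near~$y_1$. For any $S$, the ratio $t_S/\rho_S$ is an ideal function
on~$Y_1$.
\end{lem}

\begin{proof}
If $E_y$ moves a child of $S$, then Lemma~\ref{blocks}(b) gives
$t_S\lambda_S<1$ at all test points centered at~$y$. So the terms of
$t_S\lambda_S$ come from functions regular at $y$, and the first
alternative holds.

Otherwise the children $S_i$ are periodic clusters, with $e_{S_i}=t_S$ and
$\lambda_{S_i}\le\lambda_S$. Argue by induction. If
$t_{S_i}\lambda_{S_i}\ge1$ near $y_1$ for some $i$, then
$t_S\lambda_S\ge1$ there. In the remaining case, for each $i$ the function
$1/\rho_{S_i}=\max(1/t_S,\lambda_{S_i})$ is monomial near $y_1$, and so
equals one of its terms. Thus either $t_S\lambda_{S_i}\ge1$ for some $i$,
and we are done, or $t_S\lambda_{S_i}\le1$ for all~$i$. In the latter case
all $P_W$ and $g_W$ are integral after rescaling at radius~$t_S$. For
blocks in different children the rescaled $\beta$ and $\gamma$ are units.
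Hence $t_S\lambda_S\le1$.

By \eqref{radius}, the ratio $t_S/\rho_S$ is locally either $1$ or
$\max(t_S/e_S,\,t_S\lambda_S)$, with all terms at most~1. So it is an
ideal function.
\end{proof}

Starting from $Y$, blow up the functions $t_S/\rho_S$ in order of
increasing $|S|$, taking at each stage their product over all $S$ of the
given size. This is $\Sym_n$-equivariant, and it makes all $\rho_S$
monomial.

One more blowup makes the radii comparable. List the functions $t_{ab}$ and
$\rho_S$ as $(\phi_i)_{i\in I}$, and put
$\trop=(-\log\phi_i)_i\in\mathbb R_{\ge0}^I$. Cut this orthant by all
hyperplanes that express the equality of two products of at most $p$ of
the~$\phi_i$, and take the barycentric subdivision. The resulting fan is
simplicial, projective and $\Sym_n$-invariant, so it is the normal fan of
an invariant monomial ideal. Substituting the $\phi_i$ in that ideal gives
an ideal function. Let $Y'$ be its blowup.

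The model $Y'$ is universal among normal varieties dominating $X^n$ on
which all $\phi_i$ are monomial and $\trop$ stays locally in one cone of
the fan. The coordinates are pairwise comparable on each cone, so
\begin{equation}\label{chamber}
\text{two vectors of one cone that differ by a permutation are equal.}
\end{equation}

\section{Structure of the quotient}
\label{sec-quotient}

\begin{prop}\label{toric}
\'Etale locally, $Y'/\Sym_n$ is isomorphic to a simplicial toric variety,
in such a way that the complement of\/ $\B(X,n)$ corresponds to a union of
toric divisors.
\end{prop}

\begin{proof}
Fix a closed point $y'\in Y'$ over $y\in Y$. Let $G$ be its isotropy group
and $\xi$ a test point centered at~$y'$. Clusters, blocks and wideness
refer to~$\xi$.

Let $\cc$ be the cone that contains $\trop(\xi)$ in its relative interior.
Then $\trop$ takes values in $\cc$ near~$y'$. A weak inequality between
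products of at most $p$ of the $\phi_i$ holds on $\cc$ as soon as it holds
at~$\xi$. Let $\Lambda$ be the lattice generated by the coordinate
functions on the span of $\cc$, and put
$$
\T=\Spec k[\Lambda],\qquad V=\Spec k[\cc^\vee\cap\Lambda].
$$
Write $[\phi]$ for the character of $\T$ given by a Laurent monomial
$\phi$ in the~$\phi_i$. By \eqref{chamber}, $G$ acts trivially
on~$\Lambda$.

Let $\Gamma\subset\Sym_n$ be the product of the symmetric groups of the
blocks. It contains $E_y$ and is normalized by~$G$. By
Lemma~\ref{isotropy}, the group $\bar G=G\Gamma/\Gamma$ is abelian of
order prime to~$p$. The map $Y'/G\Gamma\to Y'/\Sym_n$ is \'etale at the
image of $y'$, so it is enough to study $Y'/G\Gamma$.

\smallskip
{\em Step 1. A space of framed configurations.}
Let $\N$ be the set of clusters that are not properly contained in a wide
cluster. Call a label {\em free} if it lies in no wide cluster. By
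Lemma~\ref{blocks}, wide clusters are unions of blocks, and the smallest
cluster containing a given block is wide. So the free labels are exactly
those outside the blocks. If $S$ is a member of $\N$ or a free label, let
$S^+$ be the smallest cluster properly containing it, or a symbol $*$ if
there is none. The cluster $S^+$ belongs to $\N$ and is not wide. With the
convention $\rho_*=1$, we have $\rho_S\le e_S=\rho_{S^+}$ at $\xi$ for
$S\in\N$.

Let $Q$ be the affine space with the following coordinates: a point
$\xi_a$ for each free label, and a pair $(P_W,g_W)$ for each block. It is
birational to $X^n/\Gamma$. Put
$$
M^\circ=\T\times(\A^m)^{\N}\times Q .
$$
The middle factor assigns to each $S\in\N$ an origin $c_S=(c_S',c_S'')$.
Put $r_S=[\rho_S]$, $c_*=0$ and $r_*=1$. For a block $W\subseteq S\in\N$
define
$$
P_W^S(x)=r_S^{-p}P_W(c_S'+r_Sx),\qquad
g_W^S(x)=r_S^{-1}\bigl(g_W(c_S'+r_Sx)-c_S''\bigr).
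$$
Let $M$ be the spectrum of the $k[V]$-subalgebra of $k[M^\circ]$ generated
by the following functions:
\begin{list}{$\diamond$}{}
\item the components of $u_S=(c_S-c_{S^+})/r_{S^+}$ for $S\in\N$, and of
$u_a=(\xi_a-c_{a^+})/r_{a^+}$ for free labels~$a$;
\item for wide $S\in\N$ and blocks $W\neq W'$ in $S$, the coefficients of
$$
P_W^S,\quad g_W^S,\quad
\frac{(P_W^S)'}{[t_W/\rho_S]^{p-1}},\quad
\frac{P_W^S-P_{W'}^S}{[\varepsilon_{WW'}/\rho_S^p]},\quad
\frac{g_W^S-g_{W'}^S}{[d_{WW'}/\rho_S]}.
$$
\end{list}

For a fixed wide $S$, each nonconstant generator of the second kind has
the form $\ell/\chi$. Here $\ell$ is a $k$-linear form in the variable
coefficients of the $P^S_W$ and $g^S_W$, and the characters $\chi$ are
totally ordered by divisibility in~$k[V]$. List these generators starting
from the most divisible $\chi$, and keep one only if its form $\ell$ is
independent of those already kept. The discarded generators are
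$k[V]$-linear combinations of the kept ones. Hence $M\simeq V\times\A^N$
for some $N$, and $M^\circ$ is the part of $M$ over~$\T$.

The group $U=(\mathbb G_a^m)^{\N}$ acts on $M^\circ$ by
$c_S\mapsto c_S+r_Sv_S$. The torus $\T$ acts on the first factor, and
$\bar G$ permutes the indices. Together they give an action of
$H=U\rtimes(\T\times\bar G)$, which extends to~$M$. With
$v_S=(v_S',v_S'')$ and $v_*=0$, the action of $U$ is
\begin{equation}\label{action}
\begin{gathered}
u_S\mapsto u_S+\frac{r_S}{r_{S^+}}v_S-v_{S^+},\qquad
u_a\mapsto u_a-v_{a^+},\\
P^S_W\mapsto P^S_W(x+v'_S),\qquad g^S_W\mapsto g^S_W(x+v_S')-v_S''.
\end{gathered}
\end{equation}
The subgroup $H_0=U\rtimes\T$ acts simply transitively on the fibers of
$M^\circ\to Q$.

\smallskip
{\em Step 2. From $Y'$ to $M$.}
A basis of $\Lambda$ gives monomial functions near~$y'$. On a finite
normal cover $\tilde Y$ of a neighborhood of $y'$ they become absolute
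values of rational functions, and these define a map from the interior
to~$\T$. For each $S\in\N$ put $c_S=\xi_a$ for some $a\in S$. If $S$ is
wide, then $\rho_S\lambda_S\le1$ near $y'$, by Lemma~\ref{ideal}
and~\eqref{radius}. So all generators of $k[M]$ have absolute value at
most~1. After shrinking, we get a morphism $j\colon\tilde Y\to M$. Choose
any $\tilde y$ over $y'$, and put $\mu=j(\tilde y)$. The point $\mu$ lies
over the $\T$-fixed point $0\in V$.

\smallskip
{\em Step 3. From $M$ to $Y'$.}
Let $\tilde M\to M$ be the normal $\Gamma$-cover obtained by labeling the
roots of each~$P_W$. Its interior is the locus over $\T$ where the $x_a$
are distinct, and the interior of $M$ is the image of that locus. The
map $j$ lifts to $\tilde M$. Let $\tilde\mu$ be the image of $\tilde y$,
and lift $\xi$ to a test point centered at~$\tilde\mu$. I claim that
near~$\tilde\mu$
\begin{equation}\label{claim}
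t_{ab}=|x_a-x_b|=\bigl|[t_{ab}]\bigr|,\qquad
\rho_S=\bigl|[\rho_S]\bigr|\qquad\text{for all $a\ne b$ and all $S$}.
\end{equation}
These equalities hold at~$\xi$. For the distances it therefore suffices to
show that $(\xi_a-\xi_b)/[t_{ab}]$ is regular at~$\tilde\mu$.

For $a\in S\in\N\cup\{*\}$ the vector $(\xi_a-c_S)/r_S$ is regular. For
wide $S$ this holds because $P_W^S$ is monic, and for the others it
follows by induction up the tree. This settles the pairs $a,b$ that are
not in a common wide cluster.

Now let $a\in W$ and $b\in W'$ lie in a wide $S\in\N$. Use the rescaled
coordinates of $S$, and divide all distances by~$\rho_S$. Put
$\tau=[t_{W\cup W'}]$; the case $W=W'$ is allowed. By \eqref{taylor}, the
coefficient of $\eta^i$ in the monic polynomial $P^S_{W'}(x_a+\eta)$ is
divisible by $\tau^{p-i}$. So all its roots $x_b-x_a$ are divisible
by~$\tau$. Unless $a$ and $b$ are partners, $\tau=[t_{ab}]$ and the
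quotient is a unit at~$\tilde\mu$. If they are partners, then
$$
x_a-x_b=P^S_{W'}(x_a)\Big/\prod_{b'\in W'\smallsetminus\{b\}}(x_a-x_{b'})
$$
is divisible by $[\varepsilon_{WW'}]/\tau^{p-1}=[t_{ab}]$. In all cases
$$
z_a-z_b=(g^S_W-g^S_{W'})(x_a)+g^S_{W'}(x_a)-g^S_{W'}(x_b)
$$
is then divisible by $[t_{ab}]$ as well. This proves the first half
of~\eqref{claim}. So a neighborhood of $\tilde\mu$ maps to $Y$, with
$\tilde\mu\mapsto y$, and \eqref{radius} holds near~$\tilde\mu$.

For the radii use induction on $|S|$. By the inductive hypothesis a
neighborhood of $\tilde\mu$ maps to the stage of the construction on which
$t_S/\rho_S$ is an ideal function. If $S$ is not wide, that function
equals~1 at $\xi$, hence near~$\tilde\mu$. If $S\in\N$ is wide, the
definition of $M$ gives
$$
|r_S|\max(1/e_S,\lambda_S)\le1
$$
near $\tilde\mu$, with equality at~$\xi$. So one of the terms is a unit,
and $\rho_S=|r_S|$. If $S$ is wide and properly contained in a wide
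$S_1\in\N$, then $\lambda_S\le\lambda_{S_1}\le1/|r_{S_1}|\le1/e_S$. So
$\rho_S=e_S$ near $\tilde\mu$, and $[\rho_S]=[e_S]$. This
proves~\eqref{claim}.

Let $\tilde M'\subset\tilde M$ be the open set of points near which
\eqref{claim} holds, and let $M'\subset M$ be its image. It is an
$H$-stable open neighborhood of~$\mu$. The universal property gives a
morphism $\tilde M'\to Y'$, and hence an $H$-invariant morphism
$$
q\colon M'\to Y'/G\Gamma .
$$
By \eqref{claim}, the preimage of the boundary under $q$ is the preimage
of $V\smallsetminus\T$.

\smallskip
{\em Step 4. The map $q$ is a quotient near $\mu$.}
Two test points of $M'$ with the same image in $Q(K)$ differ by a unique
element of $H_0(K)$. I claim that this element lies in $H_0(O)$. Lift both
points to $\tilde M'$. The two configurations differ by an element
of~$\Gamma$. By \eqref{claim} and \eqref{chamber}, every character of $\T$
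has the same absolute value at both points. Moreover, both origins $c_S$
lie within distance $|r_S|$ of the points of~$S$. This proves the claim.

There are two consequences. First, $H$ acts properly on $M'$, by the
valuative criterion, which it suffices to check at the generic points of
$H\times M'$. So the stack $[M'/H]$ has finite diagonal, and it has a
separated coarse space~$\bar M$ \cite{KM,Ry}. Second, every closed point
of $q^{-1}(q(\mu))$ is the center of a test point whose configuration,
relabeled by an element of $\Gamma$, is centered at~$y'$. By the claim,
such a point lies in the orbit of $j(\tilde y)$ for one of the finitely
many $\tilde y$ over~$y'$.

So the birational morphism $\bar M\to Y'/G\Gamma$ is quasi-finite at the
image of~$\mu$. Its target is normal. By Zariski's main theorem it is an
open immersion near that point.

\smallskip
{\em Step 5. The stabilizer of $\mu$ is diagonalizable.}
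Let $v$ be a point of $U$, with values in any $k$-algebra, that
fixes~$\mu$. Call $S\in\N$ {\em full} if $\rho_S=e_S$ at~$\xi$. The value
of $r_S/r_{S^+}$ at $\mu$ is 1 if $S$ is full and 0 otherwise. By
\eqref{action}, $v_{S^+}=v_S$ if $S$ is full, and $v_{S^+}=0$ if $S$ is
not full or is a free label. Since $S^+$ is never full, it is enough to
prove that $v_S=0$ for all $S$ that are not full. Two cases remain:
\begin{list}{$\diamond$}{}
\item $S$ is wide but not full;
\item $S$ is not wide, and all its children are full.
\end{list}

In both cases $S$ is periodic, and the coefficients of $P_W^S$, $g_W^S$
and the rescaled controlling polynomials of $S$ are regular on~$M$. In the
first case this holds by definition. In the second it holds because the
coordinates of $S$ differ from those of a child $S_i$ by the translation
$u_{S_i}$, and no division is needed for blocks in different children. In
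both cases \eqref{radius} then gives $\rho_S\lambda_S=1$ at~$\xi$.

So some controlling polynomial has at $\mu$ a degree $d$ with $0<d<p$. It
is invariant under $x\mapsto x+v_S'$, and its coefficient of $x^{d-1}$
shows that $v_S'=0$. Then \eqref{action}, applied to $g_W^S$, gives
$v_S''=0$.

Thus the finite stabilizer group scheme $D\subset H$ of $\mu$ embeds in
$\T\times\bar G$, and it is diagonalizable.

\smallskip
{\em Step 6. A slice.}
The orbit $H\mu\simeq H/D$ is a smooth subvariety, say of dimension $s$,
of the fiber of $M'\to V$ over~$0$. Choose $D$-eigenfunctions
$f_1,\dots,f_N$ that vanish at $\mu$ and form local coordinates on this
fiber, with the first $s$ forming local coordinates on the orbit. Let
$\Sigma=\{f_1=\dots=f_s=0\}$. The morphisms
$$
H\times^D\Sigma\to M',\qquad \Sigma\to V\times\A^{N-s}
$$
are morphisms of schemes smooth over $V$ near $\mu$, and they induce
isomorphisms of the tangent spaces to the fibers. So both are \'etale
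at~$\mu$. They give \'etale maps from $[\Sigma/D]$ to $[M'/H]$ and to
$[(V\times\A^{N-s})/D]$, which preserve the stabilizer of~$\mu$. Such maps
are \'etale on coarse spaces near that point~\cite{Ry}.

The group $D$ acts on $V\times\A^{N-s}$ through its torus. So the quotient
is a simplicial toric variety, and by Step~3 the boundary is a union of
toric divisors.
\end{proof}

It remains to remove the toric singularities. We use the following result
of Bergh \cite[Theorem~1.2]{Be}.

\begin{DT}
Let $\mathcal X$ be a smooth tame stack of finite type over a field, with
diagonalizable stabilizers, and let $E$ be an ordered simple normal
crossing divisor on it. There is a sequence of blowups with smooth centers
and root constructions along boundary components, after which the coarse
space is smooth and the image in it of the transform of $E$, exceptional
divisors included, has simple normal crossings. The sequence is functorial
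for smooth stabilizer-preserving morphisms.
\end{DT}

\begin{thm}\label{main}
Let $X$ be a smooth quasi-projective variety over a field of
characteristic~$p$, and let $Z\subseteq X^n/\Sym_n$ be the open set of
cycles whose multiplicities are all less than~$p^2$. There exist a smooth
variety $R$ and a projective morphism $R\to Z$ that factors through
$\Xn/\Sym_n$ and is an isomorphism over $\B(X,n)$, such that
$R\smallsetminus\B(X,n)$ is a simple normal crossing divisor. In
particular, for $n<p^2$ this resolves all of $X^n/\Sym_n$.
\end{thm}

\begin{proof}
By Proposition~\ref{toric}, $Y'/\Sym_n$ is \'etale locally
$\A^{mn}/\Delta$, where $\Delta$ is a finite diagonalizable group scheme
acting diagonally, and freely in codimension~1. The stacks
$[\A^{mn}/\Delta]$ glue to the canonical stack $\mathcal X$ of $Y'/\Sym_n$
(see \cite{Sa} and \cite[\S1]{Be}). Indeed, they agree in codimension~1,
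and torsors under diagonalizable groups on a smooth scheme extend uniquely
across codimension~2.

The reduced boundary of $\mathcal X$ is locally a union of coordinate
hyperplanes. Blow up its multiple loci in order of decreasing
multiplicity, so that it has simple normal crossings. Then apply the
Destackification Theorem, and let $R$ be the resulting coarse space.

The smooth scheme $\B(X,n)$ is not modified, by functoriality for its
inclusion in $\mathcal X$ and for its map to $\Spec k$. Blowups induce
projective morphisms of coarse spaces, and root constructions do not
change the coarse space. So $R$ is projective over $Y'/\Sym_n$, and hence
over~$Z$.
\end{proof}

\begin{rem}
When $p^2$ points collide, $E_y$ can have an orbit with $p^2$ elements.
The analogous controlling polynomials then reach degree~$p$. Such a
polynomial can be nonconstant and still invariant under a nontrivial group
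of translations, as $x^p$ is, and Step~5 fails.
\end{rem}

\section{Curves in characteristic 2}
\label{sec-curves}

In characteristic~2 the discriminant of a polynomial vanishes exactly
where the resultant of its even and odd parts does. A resultant can be
resolved by a sequence of blowups of the kind used by Hu, Lin and Shao for
spaces of maps from $\mathbb P^1$~\cite{HLS}. This removes the bound
on~$n$.

\begin{thm}\label{curves}
Let $X$ be a smooth curve in characteristic~$2$. For every $n$, a sequence
of $\lfloor n/2\rfloor$ blowups of $X^n/\Sym_n$, with smooth centers in the
boundary, turns the complement of $\B(X,n)$ into a simple normal crossing
divisor.
\end{thm}

\begin{proof}
Let $C$ be the Frobenius twist of $X$, and let $T=X^n/\Sym_n$, which is
smooth. In an \'etale coordinate $x$, a local equation of the universal
divisor in $T\times X$ has the form $f=f_0+xf_1$, where $f_0$ and $f_1$
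are functions on $T\times C$. The ideal $(f,\partial f/\partial x)$ equals
$(f_0,f_1)$, so it descends to an ideal $I$ on $T\times C$. The scheme
$V(I)$ is finite over $T$, and its image is the boundary. The centers
below are canonical, so we may assume that $k$ is algebraically closed.

Consider more generally a smooth variety $T$ with a simple normal crossing
divisor $D$, and an ideal $I$ on $T\times C$ with $V(I)$ finite over~$T$.
Call the triple {\em versal} if the following holds at each closed point
$t\in T$. Near the fiber $V(I)_t$ the ideal has two generators, and
differentiating them along the stratum of $D$ through $t$ gives a
surjection from the tangent space of that stratum onto
$\mathcal O(V(I)_t)^2$. The choice of generators does not matter.

The initial triple, with $D=\varnothing$, is versal, and its fibers have
length at most $\lfloor n/2\rfloor$. Indeed, \'etale locally $f$ is the
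general monic polynomial of degree~$n$. As polynomials in $x^2$, one of
$f_0,f_1$ is monic of degree $\lfloor n/2\rfloor$, and the lower
coefficients of both are independent coordinates.

Suppose that a versal triple has fibers of length at most $l$, where
$l\geq1$, and let $t$ be a point where the length is~$l$. By Weierstrass
preparation, \'etale locally $I=(h,r)$, where $h$ is a monic polynomial of
degree $l$, and $r$ is a polynomial of smaller degree that vanishes
identically at~$t$. Versality says that the $2l$ coefficients have
independent differentials along the stratum. So the locus of length $l$,
given by $r=0$, is smooth and transverse to~$D$.

Blow up this locus and add the exceptional divisor to~$D$. If $s$ is its
local equation, replace $I$ by $(I:s)=(h,r/s)$. At each point over $t$ the
polynomial $r/s$ is nonzero, so the new fibers have length less than~$l$.
Along the new stratum $h$ varies freely, and $r/s$ varies freely up to a
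scalar. So the new triple is versal.

At every stage the preimage of the boundary is the union of $D$ and the
image of~$V(I)$. After $\lfloor n/2\rfloor$ steps $V(I)$ is empty.
\end{proof}

\begin{thebibliography}{PRY}

\bibitem[Ba]{Ba} V. Batyrev, {\em Canonical abelianization of finite group
actions}, arXiv:math/0009043.

\bibitem[Be]{Be} D. Bergh, {\em Functorial destackification of tame stacks
with abelian stabilisers}, Compos. Math. {\bf153} (2017), 1257--1315.

\bibitem[BG]{BG} L. Borisov and P. Gunnells, {\em Wonderful blowups
associated to group actions}, Selecta Math. {\bf8} (2002), 373--379.

\bibitem[CP]{CP} V. Cossart and O. Piltant, {\em Resolution of
singularities of arithmetical threefolds}, J. Algebra {\bf529} (2019),
268--535.

\bibitem[Fo]{Fo} J. Fogarty, {\em Algebraic families on an algebraic
surface}, Amer. J. Math. {\bf90} (1968), 511--521.

\bibitem[FM]{FM} W. Fulton and R. MacPherson, {\em A compactification of
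configuration spaces}, Ann. of Math. {\bf139} (1994), 183--225.

\bibitem[HLS]{HLS} Y. Hu, J. Lin and Y. Shao, {\em A compactification of
the space of algebraic maps from $\mathbb P^1$ to $\mathbb P^n$}, Comm.
Anal. Geom. {\bf19} (2011), 1--30.

\bibitem[KM]{KM} S. Keel and S. Mori, {\em Quotients by groupoids}, Ann.
of Math. {\bf145} (1997), 193--213.

\bibitem[PRY]{PRY} Q. Posva, L. R\"osler and T. Yasuda, {\em On linear
$\alpha_p$-quotients}, arXiv:2603.07152.

\bibitem[Ry]{Ry} D. Rydh, {\em Existence and properties of geometric
quotients}, J. Algebraic Geom. {\bf22} (2013), 629--669.

\bibitem[Sa]{Sa} M. Satriano, {\em The Chevalley--Shephard--Todd theorem
for finite linearly reductive group schemes}, Algebra Number Theory {\bf6}
(2012), 1--26.

\bibitem[Ti]{Ti} C. Tian, {\em Resolution of singularities in positive
characteristic: Frobenius--Hasse towers and exceptional-history descent},
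arXiv:2608.20066.

\bibitem[U]{U} A. Ulyanov, {\em Polydiagonal compactification of
configuration spaces}, J. Algebraic Geom. {\bf11} (2002), 129--159;
arXiv:math/9904049.

\bibitem[Ya]{Ya} T. Yasuda, {\em Quotient singularities by permutation
actions are canonical}, \'Epijournal G\'eom. Alg\'ebrique {\bf9} (2025),
Article~28.

\end{thebibliography}

\end{document}
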